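# A Photoemission Test of Time-Reversal Breaking That Needs No Mirror Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

Circular dichroism in angle-resolved photoemission (ARPES) was proposed as a probe of circulating currents in the cuprates, but lattice distortions can imitate it. Existing criteria therefore assume an exact or approximate mirror plane. I derive a criterion that assumes no point symmetry. In the one-step model with a fixed mean free path, the high-energy limit of the matrix element is found exactly, with multiple scattering controlled to all orders. In this limit the dichroism of any time-reversal invariant crystal, summed over opposite parallel momenta, is a pure sine series in the normal momentum of the photoelectron. Its mean and its cosine components measure only the time-reversal odd part of the electronic state. The three-band model gives closed forms for both circulating-current phases and a sum rule for the oxygen–oxygen bond currents.

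## I. Introduction

Whether the pseudogap of the cuprates hides circulating currents has been argued for more than twenty-five years. Varma [1] proposed to decide this by ARPES with circularly polarized photons, and estimated the asymmetry using plane-wave final states. Simon and Varma [2] pointed out that a plane wave in fact gives no asymmetry. They replaced the calculation by a symmetry argument: dichroism on a mirror plane of the charge density signals broken time reversal (T). They also distinguished two current patterns, $\Theta_I$ (that of Ref. [1]) and $\Theta_{II}$. A later extension allows a weak, temperature-independent loss of the mirror [3].

An effect of a few percent was reported in Bi2212 [4]. It was then attributed to the superstructure [5], and one-step calculations obtained a comparable signal from an orthorhombic distortion alone [6]. That explanation is itself disputed [7]. Dichroism measurements on kagome metals [8] also rely on a mirror plane.

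The obstacle is the final state. Time reversal turns an outgoing electron into an incoming one, so it does not relate the currents at opposite parallel momenta [9]. Scattering and interatomic interference produce large dichroism in nonmagnetic crystals, and this varies strongly with photon energy [10,11].

Here I use that variation to remove the obstacle. Let $\mathbf P$ and $q$ be the parallel and normal momenta of the photoelectron. Time reversal sends $(\mathbf P,q)$ to $(-\mathbf P,-q)$, and negative $q$ cannot be observed. At high energy, however, the current becomes a trigonometric series in $q$, whose even and odd parts can be separated from data at positive $q$. This gives a test of T for ordinary one-photon ARPES in which the structure and the scattering potential need not be known. The logic resembles Friedel's law in diffraction and Pomeranchuk's theorem in particle scattering.

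Some ingredients are known. For atoms, high-energy photoionization is governed by the wavefunction at the nucleus, and final-state scattering enters at leading order for $p$ states [12]. Interference between centers goes back to Cohen and Fano [13]. Moser [14] noted, in an independent-atom model, that dichroism at normal emission probes the interference of $p_x$ and $p_y$ amplitudes. The new results are the proof of the limit for a multiply scattering crystal, the test of T, and its consequences for circulating currents.

## II. ARPES with Polarized Photons at High Energy

I use atomic units and the nonrelativistic one-step model [15], in the dipole and sudden approximations. The crystal occupies $z<0$. It is periodic along the surface, with an arbitrary cell, and need not be periodic in $z$. Let $\Omega$ be the infinite column through one surface cell. Photons arrive along the normal with polarization $\mathbf e=(e_x,e_y)$, and $\mu,\nu$ denote $x$ or $y$.

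The photoelectron has momentum $\mathbf p=(\mathbf P,q)$ and a fixed mean free path $\lambda=1/2\gamma$. Damping enters through a complex wave number:

$$
\chi_0=e^{-i\mathbf p\cdot\mathbf r+\gamma z},\qquad \kappa^2=P^2+(q+i\gamma)^2,\qquad E=\kappa^2/2,
\tag{1}
$$

with $\operatorname{Im}\kappa>0$. The complex conjugate of the final state is the LEED state $\chi$ of $H=-\frac12\nabla^2+V$:

$$
\chi=\chi_0-G_0*(V\chi),\qquad G_0(\mathbf r)=\frac{e^{i\kappa r}}{2\pi r}.
\tag{2}
$$

For a Bloch function $\psi$ of wave vector $\mathbf k\equiv\mathbf P$ modulo the reciprocal lattice, the matrix element is

$$
M_\mu[\psi]=\int_\Omega\chi\,\partial_\mu\psi .
\tag{3}
$$

With the photon flux and known kinematic factors divided out, the current is

$$
J_{\mathbf e}(\mathbf P,q)=\Big(\frac{q^4}{8\pi}\Big)^2\sum_n w_n\,\big|\mathbf e\cdot\mathbf M[\psi_n]\big|^2 .
\tag{4}
$$

The weights $w_n\ge0$ are defined by $\rho_{\mathbf k}(\mathbf r,\mathbf r')=\sum_nw_n\psi_n(\mathbf r)\psi_n^*(\mathbf r')$. This is the occupied spectral function, summed over spin and over a fixed window of binding energy. Quasiparticles are not assumed. Its T-odd part is

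$$
\delta\rho_{\mathbf k}=\rho_{\mathbf k}-\rho_{-\mathbf k}^*,
\tag{5}
$$

which vanishes in every T-invariant state.

The aim is to find $J$ as $q\to\infty$ at fixed $\mathbf P$. Below, $C$ denotes constants independent of $q$ and $\psi$. The space $W^{m,s}$ consists of functions with $m$ derivatives in $L^s$.

### A. Wavefunctions

*Assumptions.* The nuclei have bounded charges $Z_j$ and positions $\mathbf R_j$. They are at least $4r_0$ apart and lie below $z=-2r_0$. With $r_j=|\mathbf r-\mathbf R_j|$,

$$
V=\sum_jV_j+U,\qquad V_j=-Z_j\zeta_j/r_j .
\tag{6}
$$

Here $\zeta_j$ is a fixed smooth function of $r_j$, equal to 1 for $r_j<r_0$ and to 0 for $r_j>2r_0$. The potential $U$ is independent of energy, vanishes for $z>0$, and has $\operatorname{Im}U\le0$. Its $W^{3,1}$ norms on unit cubes are uniformly bounded, which permits cusps. It is otherwise arbitrary and need not be weak.

For each initial state, $\psi$ and $F=H\psi$ have $W^{3,1}$ norms at most $N(\psi)\min(1,e^{-2\gamma z})$ on unit cubes at height $z$. I also require $\sum_nw_nN(\psi_n)^2<\infty$. The function $\psi$ need not be an eigenfunction of $H$. It may, for example, solve $(H+\Sigma)\psi=\epsilon\psi$ with a nonlocal self-energy $\Sigma$ that preserves these bounds and generates the currents.

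I use the three-dimensional embeddings $W^{3,1},W^{1,4}\subset L^\infty$ and $W^{2,1}\subset W^{1,3/2}\subset L^3$ on cubes.

*Final state.* The Kenig–Ruiz–Sogge inequality [16] states that

$$
\|(-\nabla^2-\kappa^2)^{-1}f\|_{L^4(\mathbb R^3)}\le C|\kappa|^{-1/2}\|f\|_{L^{4/3}(\mathbb R^3)}
\tag{7}
$$

for all $\kappa^2\notin[0,\infty)$.

Put $v=e^{i\mathbf p\cdot\mathbf r}\chi$. Then $v=e^{\gamma z}-\mathcal G(Vv)$, where $\mathcal G$ is convolution with $e^{i\mathbf p\cdot\mathbf r}G_0$. Since $\kappa-q\to i\gamma$, we have $\operatorname{Im}\kappa\ge0.9\gamma$ at large $q$.

Tile space by unit cubes, and take two cubes $c,c'$ a distance $L$ apart. Equation (7) and Young's inequality give two bounds on the norm of $\mathcal G$ from $L^{4/3}(c')$ to $L^4(c)$. That norm is therefore at most

$$
C\min\big(q^{-1/2},e^{-0.9\gamma L}\big)\le Cq^{-1/8}e^{-0.675\gamma L}.
\tag{8}
$$

Now use the norm $\sup_c e^{-\gamma z_c/2}\|v\|_{W^{1,4}(c)}$, where $z_c$ is the height of the cube. Multiplication by $V$ maps $W^{1,4}(c)$ boundedly into $W^{1,4/3}(c)$, because locally $V\in L^2$ and $\nabla V\in L^{4/3}$. The operator $\mathcal G$ commutes with derivatives. Since $0.675>1/2$, the bound (8) can be summed over $c'$ against the weight. Hence $\mathcal GV$ has norm at most $Cq^{-1/8}$.

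The source $Ve^{\gamma z}$ is supported in $z<0$, where $e^{\gamma z}\le e^{\gamma z/2}$. The whole multiple-scattering series therefore converges at large $q$. With $\delta\chi=\chi-\chi_0$ and $\eta_\mu=(\partial_\mu+iP_\mu)\chi=e^{-i\mathbf p\cdot\mathbf r}\partial_\mu v$, it gives

$$
|\delta\chi|\le Cq^{-1/8}e^{\gamma z/2},\qquad
\|\eta_\mu\|_{L^4(c)}\le Cq^{-1/8}e^{\gamma z_c/2}.
\tag{9}
$$

*Initial state.* Near nucleus $j$ write $\mathbf x=\mathbf r-\mathbf R_j$ and $\psi_j=\psi(\mathbf R_j)$. The function $\nabla^2\psi=2(V\psi-F)$ is locally in $L^{8/3}$. Elliptic regularity then gives $\psi\in W^{2,8/3}\subset C^{0,7/8}$. It follows that

$$
\nabla^2(\psi+Z_j\psi_jr_j)=-2Z_j\frac{\psi-\psi_j}{r_j}+2(U\psi-F)
$$

is in $L^6$ near the nucleus. So $\psi+Z_j\psi_jr_j\in W^{2,6}\subset C^{1,1/2}$, and

$$
\psi=\psi_j(1-Z_jr_j)+\mathbf g_j\cdot\mathbf x+\xi_j ,
\tag{10}
$$

with $\xi_j=O(r_j^{3/2})$, $\nabla\xi_j=O(r_j^{1/2})$ and $\xi_j\in W^{2,6}$. All these bounds are proportional to $N(\psi)$.

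Equation (10) is Kato's cusp condition. The vector $\mathbf g_j$ is the gradient with the cusp removed, and this is what a derivative at a nucleus means below.

### B. Matrix Elements and Current

Call $f$ *regular* if it is one of two kinds:

- a Bloch function of wave vector $\mathbf k$ whose $W^{2,1}$ norms on cubes are $O(\min(1,e^{-2\gamma z}))$, integrated over $\Omega$;
- a function on $\mathbb R^3$ whose $W^{2,1}$ norms on cubes decay as $e^{-2\gamma r_j}$, integrated over all space.

Since $H\chi=E\chi$, Green's identity gives for such $f$

$$
E\int\chi f=\int\chi\,Hf .
\tag{11}
$$

Here $Hf$ is independent of $q$ and integrable against $e^{\gamma z}+e^{\gamma z/2}$. On the right, the $\delta\chi$ part tends to zero by (9), and the $\chi_0$ part by the Riemann–Lebesgue lemma. Thus

$$
\int\chi f=o(q^{-2})\quad\text{for regular } f .
\tag{12}
$$

Applying (11) to $f=\partial_\mu\psi$ gives

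$$
EM_\mu=\int_\Omega\chi S,\qquad S=\partial_\mu F-\psi\,\partial_\mu V .
\tag{13}
$$

Let $Y_j=e^{-3\gamma r_j}/r_j$. Inserting (10),

$$
S=\sum_j\big(Z_j\psi_j\,\partial_\mu Y_j+\sigma_j\big)+\text{regular},\qquad
\sigma_j=\zeta_j\Big[Z_j^2\psi_j\frac{x_\mu}{r_j^2}-Z_j\frac{x_\mu\,\mathbf g_j\cdot\mathbf x}{r_j^3}\Big].
\tag{14}
$$

To see that the remainder is regular, note the following.

- The terms $\partial_\mu F$ and $\psi\,\partial_\mu U$ are in $W^{2,1}$ by the embeddings above, as are the terms containing $\nabla\zeta_j$.
- The difference $Y_j-\zeta_j/r_j$ is in $W^{3,1}$ and decays as $e^{-3\gamma r_j}$.
- The second derivatives of $\xi_jx_\mu/r_j^3$ are bounded by a multiple of $|\partial^2\xi_j|\,r_j^{-2}+r_j^{-5/2}$, which is integrable.

By periodicity, the singular terms unfold into integrals over $\mathbb R^3$, one for each nucleus in $\Omega$. They are of two kinds.

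*Singularities of order $1/r$.* Let $\sigma=\zeta_jh(\mathbf x)$, with $h$ homogeneous of degree $-1$ and smooth away from the origin. I claim that

$$
\int\chi\sigma=\chi_0(\mathbf R_j)\,\hat h(\mathbf p)+o(q^{-2}),
\tag{15}
$$

where $\hat h$ is the Fourier transform of $h$.

Split $\sigma=\sigma_<+\sigma_>$ smoothly at $r_j=1/q$. By (9), $\int\delta\chi\,\sigma_<=O(q^{-2-1/8})$. For the outer part, subtract the free version of (11) from (11):

$$
E\int\delta\chi\,\sigma_>=-\tfrac12\int\delta\chi\,\nabla^2\sigma_>+\int\chi V\sigma_> .
$$

The first term is $O(q^{-1/8}\ln q)$, because $\|\nabla^2\sigma_>\|_1=O(\ln q)$. The second tends to zero by (9) and Riemann–Lebesgue, because $V\sigma\in L^1$. So $\delta\chi$ may be dropped.

In $\int\chi_0\sigma$, the factor $e^{\gamma x_z}$ may be replaced by 1, since $(e^{\gamma x_z}-1)\sigma\in W^{2,1}$. The transform of $(1-\zeta_j)h$ decays faster than any power. This proves (15).

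The transforms needed, with $i=x,y,z$, are

$$
\frac1r\to\frac{4\pi}{p^2},\qquad
\frac{x_\mu}{r^2}\to-\frac{2\pi^2 iP_\mu}{p^3},\qquad
\frac{x_\mu x_i}{r^3}\to\frac{4\pi\delta_{\mu i}}{p^2}-\frac{8\pi P_\mu p_i}{p^4}.
$$

Since $\mathbf P$ is fixed, Eqs. (12) and (15) give

$$
q^2\!\int\chi\sigma_j=-4\pi Z_jg_{j\mu}\,\chi_0(\mathbf R_j)+o(1),\qquad
q^2\!\int\chi Y_j=4\pi\chi_0(\mathbf R_j)+o(1).
\tag{16}
$$

*The singularity of order $1/r^2$.* Integration by parts gives

$$
\int\chi\,\partial_\mu Y_j=iP_\mu\int\chi Y_j-\int\eta_\mu Y_j .
\tag{17}
$$

I now show that the last integral is $o(q^{-2})$. From (2), $\eta_\mu=-G_0*(V\eta_\mu+\chi\,\partial_\mu V)$. Applying $-\frac12\nabla^2-E$ verifies that

$$
G_0*Y_j=\frac{2\Phi}{\kappa^2+9\gamma^2},\qquad
\Phi=\frac{e^{i\kappa r_j}-e^{-3\gamma r_j}}{r_j}.
$$

This function obeys $|\Phi|\le C\min(q,1/r_j)\,e^{-0.9\gamma r_j}$. It is therefore enough to show that each term of

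$$
\int V\eta_\mu\Phi+\int\delta\chi\,(\partial_\mu V)\Phi+\int\chi_0(\partial_\mu V)\Phi
\tag{18}
$$

tends to zero.

The first term is $O(q^{-1/8})$ by (9) and Hölder's inequality, since $V/r_j$ is locally in $L^{4/3}$. The second is $O(q^{-1/8}\ln q)$.

From the third, subtract $\chi_0(\mathbf R_j)\int e^{-iqx_z}(\partial_\mu V_j)\Phi$, which vanishes because its integrand is odd in $x_\mu$. Up to a phase, what remains is

$$
\int\beta(\mathbf x)\,e^{-iqx_z}\big(e^{i\kappa r_j}-e^{-3\gamma r_j}\big)\,d^3x,\qquad
\beta=e^{\gamma z_j}\,\frac{e^{-i\mathbf P\cdot\mathbf x+\gamma x_z}\,\partial_\mu V-\partial_\mu V_j}{r_j}.
$$

The subtraction has removed the $r_j^{-3}$ singularity. So $\beta e^{-0.9\gamma r_j}$ is integrable, and it is independent of $q$. Dominated convergence lets us replace $e^{i\kappa r_j}$ by $e^{iqr_j-\gamma r_j}$. The two remaining phases are $-qx_z$ and $q(r_j-x_z)$. Both have nonzero gradient almost everywhere, so both integrals tend to zero by Riemann–Lebesgue.

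*Sum over nuclei.* The same estimates bound $q^2$ times the contribution of nucleus $j$ by $CN(\psi)e^{\gamma z_j/2}$, uniformly at large $q$. To see this, use $e^{\gamma z/2}\le e^{\gamma z_j/2}e^{\gamma r_j/2}$ and the fact that $V$ vanishes for $z>0$. This bound is summable over the nuclei in $\Omega$, so the limit may be taken term by term.

Equations (13), (16) and (17) now give $|q^4M_\mu|\le CN(\psi)$ and

$$
\boxed{\;M_\mu=-\frac{8\pi}{q^4}\big[A_\mu+o(1)\big],\qquad
A_\mu=\sum_{j\in\Omega}Z_j\,e^{\gamma z_j}e^{-i\mathbf p\cdot\mathbf R_j}\big(g_{j\mu}-iP_\mu\psi_j\big).\;}
\tag{19}
$$

The potential $U$ has dropped out. A plane-wave final state gives only the term proportional to $P_\mu$, which by itself has no circular dichroism. The term $g_{j\mu}$ comes from scattering off the emitting nucleus. It is of the same order, so the plane-wave approximation fails here even at infinite energy.

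*The current.* The uniform bound allows (19) to be inserted in (4):

$$
J_{\mathbf e}(\mathbf P,q)=\sum_\Delta B_{\mathbf e}(\mathbf P,\Delta)\,e^{-iq\Delta}+o(1).
\tag{20}
$$

The series converges absolutely and runs over the height differences $\Delta$ between nuclei. Its coefficients are

$$
B_{\mathbf e}(\mathbf P,\Delta)=\!\!\sum_{z_j-z_l=\Delta}\!\!Z_jZ_l\,e^{\gamma(z_j+z_l)}e^{-i\mathbf P\cdot(\mathbf R_j-\mathbf R_l)}\,
[\mathbf e\!\cdot\!(\nabla-i\mathbf P)]\,[\mathbf e^*\!\!\cdot\!(\nabla'+i\mathbf P)]\,\rho_{\mathbf k}(\mathbf R_j,\mathbf R_l).
\tag{21}
$$

By inspection, $B_{\mathbf e^*}(-\mathbf P,\Delta)^*$ is the same expression with $\rho_{\mathbf k}$ replaced by $\rho_{-\mathbf k}^*$.

Let $\langle f\rangle=\lim_{Q\to\infty}Q^{-1}\int_Q^{2Q}f\,dq$. Then $\langle J_{\mathbf e}e^{iq\Delta}\rangle=B_{\mathbf e}(\mathbf P,\Delta)$, and hence

$$
\boxed{\;D_{\mathbf e}(\mathbf P,\Delta)\equiv\big\langle J_{\mathbf e}(\mathbf P,q)\,e^{iq\Delta}-J_{\mathbf e^*}(-\mathbf P,q)\,e^{-iq\Delta}\big\rangle
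=B_{\mathbf e}(\mathbf P,\Delta)\Big|_{\rho\to\delta\rho}.\;}
\tag{22}
$$

The average involves only measured currents. The last expression is linear in the T-odd part of the state.

In a T-invariant crystal every $D$ vanishes. Using $B_{\mathbf e}(\mathbf P,-\Delta)=B_{\mathbf e}(\mathbf P,\Delta)^*$, this means

$$
J_{\mathbf e}(\mathbf P,q)-J_{\mathbf e^*}(-\mathbf P,q)=4\sum_{\Delta>0}\operatorname{Im}B_{\mathbf e}(\mathbf P,\Delta)\,\sin q\Delta+o(1).
\tag{23}
$$

*Finite photon energies.* For every $q>0$ we have $\operatorname{Im}E>0$ and $\operatorname{Im}V\le0$. The resolvent $(H-E)^{-1}$ therefore exists on the square-integrable Bloch functions in $\Omega$, and is analytic in $q$.

It remains analytic on functions that decay as $e^{-\alpha|z|}$, for small $\alpha$. The reason is that conjugation by a smooth weight of this kind changes $H$ by a small, relatively bounded term [17]. Thus $\chi=\chi_0-(H-E)^{-1}V\chi_0$ and $M_\mu$ are analytic near each $q>0$, and $M_\mu$ is locally bounded by $CN(\psi)$. So $J$ is real-analytic for $q>0$.

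Two crystals whose currents at $\pm\mathbf P$ agree on an interval of $q$ therefore agree at all $q$, and have the same $D$. Consequently, **if some $D_{\mathbf e}(\mathbf P,\Delta)$ is nonzero, no T-invariant crystal of the class above reproduces the currents at $\pm\mathbf P$ exactly on any interval of photon energy.**

## III. Discussion of the Asymmetry

Equations (19) and (22) are the main results. Let $J_\pm$ refer to $\mathbf e=(1,\pm i)/\sqrt2$. By (23), the dichroism $J_+-J_-$ of a T-invariant crystal, summed over $\pm\mathbf P$, has asymptotically no constant term and no cosine terms. The same holds for the difference between $\mathbf P$ and $-\mathbf P$ at a fixed linear polarization.

This covers commensurate superstructures, chiral or polar distortions, surface reconstructions, and finite mixtures of structural domains. The distortions may be large and may depend on temperature. The criteria of Refs. [2,3] do not apply in this generality.

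**Three-band model.** To evaluate the signal, take a state on one CuO$_2$ plane. Make the tight-binding approximation that each nucleus sees only its own orbital. This approximation is used for Eqs. (24)–(28), and not for the test itself.

The Cu $d$ orbital has zero value and zero gradient at its nucleus. An oxygen $p_\mu$ orbital has zero value and a gradient along $\mu$. Hence $\mathbf A\propto(u_x,u_y)$, where $u_\mu(\mathbf P)$ are the oxygen amplitudes in the extended zone.

Let $J_\pm'$ refer to $\mathbf e=(1,\pm1)/\sqrt2$. The circular and linear asymmetries tend to

$$
\Xi=2\frac{J_+-J_-}{J_++J_-}=-\frac{4\operatorname{Im}u_x^*u_y}{|u_x|^2+|u_y|^2},\qquad
\Lambda=2\frac{J_+'-J_-'}{J_+'+J_-'}=\frac{4\operatorname{Re}u_x^*u_y}{|u_x|^2+|u_y|^2}.
\tag{24}
$$

Overall signs below depend on the phase convention for the orbitals.

*The $\Theta_I$ phase.* Let $s_\mu=\sin(P_\mu a/2)$. The wavefunction of Ref. [1] has

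$$
u_x\propto \frac{is_x}{\sqrt2}+\theta_0s_xs_y^2,\qquad u_y\propto \frac{is_y}{\sqrt2}-\theta_0s_x^2s_y .
$$

Then

$$
\Xi=-\frac{4\sqrt2\,\theta_0\,s_xs_y}{1+2\theta_0^2s_x^2s_y^2}.
\tag{25}
$$

This replaces Eq. (20) of Ref. [1]. It is even in $\mathbf P$ and is nonzero already in the first zone. It vanishes on the axes and is finite on the diagonals, as the symmetry analysis of Ref. [2] requires. The estimate $\theta_0\approx0.1(x_c-x)^{1/2}$ quoted in Ref. [1], with $x_c-x=0.05$, gives $|\Xi|\approx0.05$ at $P_x=P_y=0.44\pi/a$.

A simple distortion shows how the test works. Raise one oxygen by $\Delta_0/2$ and lower the other by the same amount, keeping the amplitudes fixed. This multiplies $A_x^*A_y$ by $e^{iq\Delta_0}$. To first order in $\theta_0$,

$$
J_+-J_-\;\propto\;\frac{s_xs_y}{s_x^2+s_y^2}\Big[\sqrt2\,\theta_0\,(s_x^2+s_y^2)\cos q\Delta_0+\sin q\Delta_0\Big].
\tag{26}
$$

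The buckling and the currents give dichroism of the same symmetry, so no mirror argument can separate them. Their dependence on $q$ does.

*The $\Theta_{II}$ phase.* Here the Cu–O hopping is $2t_{pd}\sin(k_\mu a/2+\phi)$ and the O–O hopping is $4t_{pp}s_xs_y$ [18]. The Bloch matrix is real, so $\Xi=0$ everywhere.

The mean dichroism vanishes beyond tight binding as well. If the crystal is invariant under T combined with a twofold rotation about the normal, Eq. (19) shows that the limiting current obeys $J_{\mathbf e}(\mathbf P,q)=J_{\mathbf e^*}(\mathbf P,-q)$. Hence $\langle J_+-J_-\rangle=0$.

This phase appears instead in linear dichroism. At $\mathbf P=(\pm\pi/a,0)$ the O–O hopping vanishes and $u_x:u_y=\pm\cos\phi:\sin\phi$. So

$$
\Lambda(\pm\pi/a,0)=\pm2\sin2\phi ,
\tag{27}
$$

independently of $t_{pd}$, $t_{pp}$ and the charge-transfer energy. By (23), the averaged currents of a T-invariant crystal cannot give a $\Lambda$ that is odd in $\mathbf P$.

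*A sum rule.* Integrate over the whole occupied spectrum of the three bands. The limiting current is then proportional to $\sum e_\mu e_\nu^*\,n_{\mu\nu}(\mathbf P)$, where $n_{\mu\nu}=\sum_nw_nu_\mu u_\nu^*$ is the oxygen density matrix. With one common constant,

$$
J_+-J_-\propto2\operatorname{Im}n_{xy},\qquad J_+'-J_-'\propto2\operatorname{Re}n_{xy},\qquad J_++J_-\propto n_{xx}+n_{yy}.
$$

For an O–O bond $\mathbf b=(\pm a/2,\pm a/2)$, the expectation value $\langle p_y^\dagger(\mathbf r)p_x(\mathbf r+\mathbf b)\rangle$ is the zone average of $e^{i\mathbf P\cdot\mathbf b}n_{xy}$. Therefore

$$
\frac{\operatorname{Im}\langle p_y^\dagger(\mathbf r)\,p_x(\mathbf r+\mathbf b)\rangle}{n_O}
=\frac{\int d^2P\,\big[(J_+-J_-)\cos\mathbf P\!\cdot\!\mathbf b+(J_+'-J_-')\sin\mathbf P\!\cdot\!\mathbf b\big]}{2\int d^2P\,(J_++J_-)} .
\tag{28}
$$

Here $n_O$ is the occupation of the two oxygen orbitals per cell, and the integrals cover one zone.

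Up to a sign convention, the bond current is $2t_{pp}$ times the numerator on the left. Equation (28) thus gives all four O–O currents, for any pattern that preserves translations, and without mean-field theory. It plays the role for bond currents that the x-ray sum rule of Thole *et al.* [19] plays for orbital moments.

**The experiment and its limits.** The measurement is to record the currents at $\pm\mathbf P$, at fixed binding energy and normal incidence, while scanning the photon energy. One then forms the averages (22). Separating two height differences requires a range of $q$ larger than the inverse of their difference.

Magnetic domains remain a difficulty. The signal $D$ is proportional to the imbalance between time-reversed domains. At equal populations the averaged $\rho$ is T-even, and the current is linear in $\rho$. So the terms of order $\theta_0^2$ mentioned in Ref. [1] cannot by themselves establish T-breaking.

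The test is exact only as a limit within the stated model, and I have not obtained a useful rate of convergence. Corrections are expected to be governed by $Z_j/q$ and by the scattering phase accumulated over a mean free path. These are not small for heavy atoms at the usual photon energies. A real mean free path also grows with energy, and lattice vibrations and relativistic effects have been left out. The statement for finite intervals is a uniqueness result and carries no tolerance to noise.

How closely a given cuprate approaches Eq. (22) at accessible energies is therefore open. Within the model, Eq. (22) separates circulating currents from structure without assuming any point symmetry.

## References

1. C. M. Varma, Phys. Rev. B **61**, R3804 (2000).
2. M. E. Simon and C. M. Varma, Phys. Rev. Lett. **89**, 247003 (2002).
3. C. M. Varma, arXiv:cond-mat/0602474.
4. A. Kaminski *et al.*, Nature **416**, 610 (2002).
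5. S. V. Borisenko *et al.*, arXiv:cond-mat/0402251.
6. V. Arpiainen, A. Bansil and M. Lindroos, Phys. Rev. Lett. **103**, 067005 (2009).
7. Comment on Ref. [6], arXiv:1004.1648; Reply, arXiv:1011.2589.
8. "Chirality in the Kagome Metal CsV$_3$Sb$_5$," arXiv:2408.03750.
9. "Theory of circular dichroism in angle- and spin-resolved photoemission from the surface state on Bi(111)," arXiv:2408.13148.
10. "Scattering makes a difference in circular dichroic angle-resolved photoemission," arXiv:2410.19652.
11. "Reexamining Circular Dichroism in Photoemission From a Topological Insulator," arXiv:2503.10388.
12. P. K. Kabir and E. E. Salpeter, Phys. Rev. **108**, 1256 (1957); E. G. Drukarev and A. I. Mikhailov, arXiv:1802.05422 and arXiv:1812.06659.
13. H. D. Cohen and U. Fano, Phys. Rev. **150**, 30 (1966).
14. S. Moser, "The Huygens Principle of Angle-Resolved Photoemission," arXiv:2201.04576.
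15. J. B. Pendry, Surf. Sci. **57**, 679 (1976).
16. C. E. Kenig, A. Ruiz and C. D. Sogge, Duke Math. J. **55**, 329 (1987). Equation (7) is their uniform resolvent estimate in three dimensions, rescaled.
17. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
18. C. M. Varma, Phys. Rev. B **73**, 155113 (2006).
19. B. T. Thole, P. Carra, F. Sette and G. van der Laan, Phys. Rev. Lett. **68**, 1943 (1992).
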